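# Sharp Thresholds for Navigating a Convex Potential among Convex Obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent must reach the minimum of a strongly convex potential that it senses only locally, in a space with convex obstacles. Navigation functions achieve this under a condition that ties the condition number $\kappa$ of the potential to the geometry. This paper determines how much of that condition is inherent in the problem. For an obstacle of radius $r$ whose center is at distance $d$ from the goal, there are three thresholds on $d/r$. Locally computed navigation functions, whatever their form, need $\kappa-1$. A controller with one vector of memory needs only $(\kappa-1)/(2\sqrt\kappa)$ if it recognizes the obstacles it touches, and $(\kappa+1)/(2\sqrt\kappa)$ if it only feels contact. It converges from every initial condition, however flat the obstacles are, at a linear rate independent of the dimension. Below these two values, every controller needs a worst case path length exponential in the dimension. In particular, an agent that recognizes obstacles can navigate all convex worlds at a dimension free cost exactly when $\kappa\le 3+2\sqrt2$. With no geometric condition, the worst case path length in fixed dimension $n$ is of order $\kappa^{(n-2)/4}$, up to logarithmic factors.

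## I. Introduction

A robot that searches for the source of a signal does not know where its goal is. It knows only that the goal minimizes a potential, which it can measure where it stands. In an empty convex workspace, gradient descent solves this task at a cost that depends on the condition number $\kappa$ of the potential and not on the dimension. Obstacles add two difficulties. They block the motion, and they hide the potential, because no measurement can be taken inside them.

The standard tool for the first difficulty is the navigation function of Koditschek and Rimon [1], which extends from spherical to sufficiently curved obstacles [2]. Paternain, Koditschek and Ribeiro [3] adapted it to unknown convex potentials. For ellipsoidal obstacles their guarantee requires

$$\kappa\,\frac{\mu^i_{\max}}{\mu^i_{\min}}<1+\frac{d_i}{r_i}.\tag{1}$$

Here $\mu^i_{\max}/\mu^i_{\min}$ is the condition number of the matrix that defines obstacle $i$, $r_i$ is its largest semiaxis, and $d_i$ is the distance from its center to the goal. They left open which conditions are necessary for navigation.

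Later work extended the construction to noisy measurements [4] and to extremum seeking [5]. The eccentricity restriction was removed for quadratic potentials and ellipsoids, using the direction to the goal [6]. Other approaches give up the potential. In the plane an agent can follow entire obstacle boundaries [7], [8]. In any dimension a suitable reflected diffusion converges to the minimum [9], although no rate is given there. Lower bounds that grow with the dimension are known for unknown nonconvex mazes [10] and for search with approximate distances [11]. These results do not say whether (1) is a limitation of one construction, of navigation functions in general, or of local sensing itself.

This paper answers that question. We give a controller whose convergence rate does not depend on the dimension, under a condition that grows as $\sqrt\kappa/2$ and does not penalize flat obstacles (Theorem 1). We then prove that the condition is sharp, constants included. When it fails, a single obstacle can force every controller onto an exponentially long path, even with unlimited memory and randomization (Theorem 2). We also show that, for a spherical obstacle, no local construction of navigation functions improves on (1) (Theorem 3). Finally, we determine the order of the cost of navigation when no condition is imposed (Theorem 4).

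Several ingredients come from optimization. The controller is a relaxed iteration on Robinson's normal map [12]. Its analysis locates the minimum in a ball, as in geometric descent [13]. For comparison, the usual analysis of projected gradient descent on an arbitrary set loses a factor of two in the projection [14], which here would require $\kappa<3$. The lower bounds hide a random direction, in the tradition of [15], using potentials built as in smooth convex interpolation [16]. The closest work on queries confined to a nonconvex set is that of Basu and Oertel [17]. They use centerpoints, as we do in Theorem 4, and observe that cutting planes make no progress for a radial objective on a sphere.

Section II formulates the problem and Section III states the results. Proofs are in Sections IV and V and in the Appendix. Section VI discusses noise and nonconvex obstacles.

## II. Problem formulation

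Let $n\ge2$ and let the workspace $\mathcal X\subset\mathbb R^n$ be compact and convex. Given obstacles $\mathcal O_1,\dots,\mathcal O_m$ with $m\ge 1$, the free space is $\mathcal F=\mathcal X\setminus\bigcup_i\mathcal O_i$. A *world* is a pair $(\mathcal F,f_0)$ satisfying the following assumptions.

**Assumption 1 (Obstacles).** The obstacles are nonempty, open and convex. Their closures are pairwise disjoint and lie in the interior of $\mathcal X$.

**Assumption 2 (Potential).** The function $f_0:\mathbb R^n\to\mathbb R$ is twice continuously differentiable. The eigenvalues of its Hessian lie in $[\lambda_{\min},\lambda_{\max}]$, where $0<\lambda_{\min}<\lambda_{\max}$. Its minimizer $x^*$ lies in the interior of $\mathcal F$.

The obstacles need not be smooth or strongly convex. Write $\kappa=\lambda_{\max}/\lambda_{\min}$ and

$$\tau=\frac{\kappa-1}{2\sqrt\kappa},\qquad \sigma=\frac{\kappa+1}{2\sqrt\kappa}=\sqrt{1+\tau^2}.\tag{2}$$

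We denote closed balls by $B(x,r)$ and describe obstacle $i$ by four numbers:

- $b_i$ is its inradius.
- $h_i$ is its distance to $x^*$.
- $r_i$ is the radius of any chosen ball that contains it.
- $d_i$ is the distance from the center of that ball to $x^*$.

For a spherical obstacle, taken as its own enclosing ball, $1+h_i/b_i=d_i/r_i$.

The agent starts at $x_0\in\mathcal F$. It knows its position, $\mathcal X$, $\lambda_{\min}$ and $\lambda_{\max}$. It must approach $x^*$ without leaving $\mathcal F$. We count path length and measurements of the potential, but not arithmetic. Our controllers use one of two obstacle sensors.

- With **shape sensing**, an obstacle becomes known when the agent touches it. This is essentially the model of [3].
- With **contact sensing**, the agent can only detect a boundary and slide along it.

The lower bounds apply to a much larger class of controllers. Say that two worlds *agree* on an open set if they have the same free points in that set and their potentials are equal at those points.

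**Definition 1 (Controller of range $\varepsilon$).** A controller assigns, measurably, to each world and each value of a random seed a continuous path $x:[0,\infty)\to\mathcal F$ with $x(0)=x_0$. It has *range* $\varepsilon>0$ if the following holds for each seed. Whenever two worlds agree on the open $\varepsilon$-neighborhood of $x([0,t])$, where $x$ is the path in the first world, the two paths coincide on $[0,t]$. For a controller *with a map*, this is required only of worlds with the same free space.

Such a controller may use derivatives of every order and remember everything it has sensed. Controllers based on contact sensing have range $\varepsilon$ for every $\varepsilon>0$. Those based on shape sensing are special cases of controllers with a map.

## III. Navigation thresholds

The proposed controller keeps an estimate $z_j$ of the goal that is allowed to pass through obstacles. The agent measures the gradient at a nearby free point $x_j$. Let $\Pi_{\mathcal X}$ be the projection onto $\mathcal X$ and let $\gamma>0$ be a gain. Starting from $z_0=x_0$, set

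$$z_{j+1}=\Pi_{\mathcal X}\left[z_j+\gamma\left(\frac{x_j-z_j}{\sigma^2}-\frac{2\nabla f_0(x_j)}{\lambda_{\max}+\lambda_{\min}}\right)\right].\tag{3}$$

The agent then moves from $x_j$ along the segment to $z_{j+1}$. When the segment enters an obstacle, the agent follows the boundary within a two dimensional plane containing the segment, as in [7], and resumes on the other side. If $z_{j+1}\in\mathcal F$, then $x_{j+1}=z_{j+1}$. If $z_{j+1}\in\mathcal O_i$, the move ends on $\partial\mathcal O_i$ as follows.

- With shape sensing, $x_{j+1}$ is a point of $\partial\mathcal O_i$ closest to $z_{j+1}$.
- With contact sensing, the line of motion meets $\partial\mathcal O_i$ in two points, which the agent finds by going around. The one closer to $z_{j+1}$ is $x_{j+1}$.

**Theorem 1 (Sufficiency).** *Let Assumptions 1 and 2 hold. Suppose that the agent has shape sensing and*

$$\frac{\kappa-1}{2\sqrt\kappa}<1+\frac{h_i}{b_i}\quad\text{for all }i,\tag{4}$$

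*or that it has contact sensing and*

$$\frac{\kappa+1}{2\sqrt\kappa}<\frac{d_i}{r_i}\quad\text{for all }i.\tag{5}$$

*Define $s=\max_i b_i/(b_i+h_i)$ in the first case and $s=\max_i r_i/\sqrt{d_i^2-r_i^2}$ in the second, so that $\tau s<1$. Let $0<\gamma\le1-\tau s$, $T=2\sigma^2/\gamma^2$ and $D_0=\|x_0-x^*\|$. Then, for every $x_0\in\mathcal F$, the path remains in $\mathcal F$ and converges to $x^*$, with*

$$\|x_j-x^*\|\le(1+s)(1-1/T)^jD_0.\tag{6}$$

*Its total length is at most*

$$(2+s)TD_0+\pi\sum_{i=1}^m\operatorname{diam}(\mathcal O_i)\left(1+T\log^+\frac{(1+s)D_0}{h_i}\right).\tag{7}$$

*With shape sensing, spherical obstacles and detours along shortest arcs, the length is at most $3\pi TD_0$.*

*Proof.* See Section IV. ∎

The dimension appears in none of these bounds, and the number of obstacles does not affect the rate (6). Condition (4) depends on the thickness of an obstacle and not on its extent, so it is easily met by thin walls. The next theorem shows that neither threshold can be lowered.

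**Theorem 2 (Necessity).** *In each of the two settings below there are constants $\varepsilon>0$ and $q<1$, depending only on $\kappa$ and $\rho$, with the following property. For every $n\ge2$, every $\ell>0$ and every controller of range $\varepsilon$, there is a world of the stated type in which the probability of coming within $\varepsilon$ of $x^*$ along a path of length at most $\ell$ is no larger than*

$$(1+\ell/\varepsilon)\,q^{\,n-1}.\tag{8}$$

*The workspace is $B(0,\tau+2)$ and $x_0$ is any of its points with $\|x_0\|\ge1$.*

1. *The controller has a map and $1<\rho<(\kappa-1)/(2\sqrt\kappa)$. The only obstacle is the open unit ball, and $\|x^*\|=\rho$.*
2. *The controller has no map and $1<\rho<(\kappa+1)/(2\sqrt\kappa)$. There is one obstacle. It is a sublevel set of a strongly convex $C^2$ function and has $d_1/r_1\ge\rho$.*

*Proof.* See Section V. ∎

In these worlds, success with probability $1/2$ requires a path of length exponential in $n$, although the shortest path to the goal has length bounded independently of $n$. Since $\tau\le1$ is equivalent to $\kappa\le3+2\sqrt2$, the two theorems give the following dichotomy.

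**Corollary 1 (Critical condition number).** *Consider an agent with shape sensing. If $\kappa\le3+2\sqrt2$, every world satisfies (4) and can be navigated with the dimension free bounds (6) and (7). If the inequality is strict, the single gain $\gamma=1-\tau$ works in all worlds. If $\kappa>3+2\sqrt2$, one spherical obstacle can force a path length exponential in $n$.*

Part 2 of Theorem 2 applies to every $\kappa>1$. An agent that senses only a small patch of each obstacle therefore has no such safe range of condition numbers.

**Remark 1 (Comparison with [3]).** Let $\mathcal O_i=\{\beta_i<0\}$ with $\nabla^2\beta_i\succeq\mu I$. The general condition of [3, Theorem 2] is

$$\kappa\,\nabla\beta_i(x)^T(x-x^*)<\mu\|x-x^*\|^2\quad\text{for all }x\in\partial\mathcal O_i.$$

It implies (4). Indeed, let $x$ be the boundary point farthest from $x^*$ and put $r=\|\nabla\beta_i(x)\|/\mu$. The gradient there is a positive multiple of $x-x^*$, so $\kappa r<\|x-x^*\|$. Strong convexity gives $\mathcal O_i\subset B(x-\nabla\beta_i(x)/\mu,\,r)$. The center of this ball is at distance $d>(\kappa-1)r$ from $x^*$. Since $b_i\le r$ and $h_i\ge\max\{0,d-r\}$, we obtain $1+h_i/b_i\ge d/r>\kappa-1>\tau$.

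### A. Navigation functions

For a spherical obstacle, (1) reads $d/r>\kappa-1$. A better artificial potential cannot close the gap between this value and (4).

Fix $\mathcal F=\{x:1\le\|x\|\le R\}$ and $1<\rho<R$. Let $\mathcal C$ be the class of smooth potentials satisfying Assumption 2 with $\|x^*\|=\rho$ and minimum value zero. A *local construction* assigns to each $f\in\mathcal C$ and each tuning parameter $k\in\mathbb N$ a continuous function $\varphi_k[f]$ on $\mathcal F$, such that $\varphi_k[f](x)=\varphi_k[f'](x)$ whenever $f=f'$ near $x$. It may depend in any way on $\mathcal F$, $\rho$ and the eigenvalue bounds.

**Theorem 3.** *Let $\rho<\kappa-1$. For every local construction and every $k$, there is $f\in\mathcal C$ such that $\varphi_k[f]$ has a local minimum at distance greater than $\rho$ from $x^*$. Moreover, a single $f\in\mathcal C$ has this property for infinitely many $k$.*

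*Proof.* See Section V. ∎

Thus the construction of [3] is optimal among local navigation functions for a spherical obstacle, apart from the case of equality.

### B. The cost of navigation without geometric conditions

In low dimension an exponential factor may be acceptable, and the relevant question is how the cost grows with $\kappa$.

**Theorem 4.** *There is an absolute constant $C$ for which the following hold.*

1. *Let $D=\operatorname{diam}\mathcal X$, $0<\varepsilon<D$ and $J=(m+\log(2D/\varepsilon))\log^2(2\kappa)$. There is a deterministic controller with shape sensing that stops within $\varepsilon$ of $x^*$ in every world. It measures $(f_0,\nabla f_0)$ at most $C^n\kappa^{(n-1)/4}J$ times and travels at most $C^n(\kappa^{(n-2)/4}+m)DJ$.*
2. *Let $\kappa\ge256$ and $\varepsilon=\kappa^{-1/4}/2$. Let $\mathcal X=B(0,3)$, with the open unit ball as the only obstacle. Suppose a controller of range $\varepsilon$ with a map senses the potential from at most $N$ positions and travels at most $\ell$. If, for every potential, it stops within $\varepsilon$ of $x^*$ with probability at least $1/2$, then*

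$$N+1\ge\frac12\Big(\frac{\kappa}{256}\Big)^{(n-1)/4},\qquad \ell+\varepsilon\ge\frac1{16}\Big(\frac{\kappa}{256}\Big)^{(n-2)/4}.$$

*Proof.* See Appendix B. ∎

In the setting of part 2, the upper and lower bounds differ by a factor $C^n\log^3\kappa$, after enlarging $C$. Poor conditioning therefore costs at most a polylogarithmic factor in path length in the plane. In three dimensions a factor $\kappa^{1/4}$ is unavoidable.

## IV. Proof of Theorem 1

### A. Contraction of the estimate

The first lemma says how far from the estimate the gradient may be measured.

**Lemma 1.** *Let $s>0$ and $0<\gamma\le1-\tau s$. If $\|z_j-x^*\|\le R$ and $\|x_j-z_j\|\le sR$, then $\|z_{j+1}-x^*\|\le(1-1/T)R$.*

*Proof.* Put $\delta=(\kappa-1)/(\kappa+1)$, so that $1-\delta^2=\sigma^{-2}$ and $\delta\sigma=\tau$. Let $\Delta=x_j-x^*$ and $g=2\nabla f_0(x_j)/(\lambda_{\max}+\lambda_{\min})$. We have $\nabla f_0(x_j)=H\Delta$, where $H$ is the average of the Hessian over the segment from $x^*$ to $x_j$. Hence

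$$\|g-\Delta\|\le\delta\|\Delta\|.\tag{9}$$

Define $w=x_j-\sigma^2g$. Expanding the squares gives

$$\|w-x^*\|^2-\delta^2\|w-x_j\|^2=\sigma^2\left(\|g-\Delta\|^2-\delta^2\|\Delta\|^2\right)\le0.$$

With $A=\|w-z_j\|$, it follows that $\|w-x^*\|\le\delta(A+sR)$.

Let $\eta=\gamma/\sigma^2$ and $p=\delta^2/(1-\eta)$. Then $1-p=(1-\gamma)/(\sigma^2(1-\eta))>0$. The inequality $(A+sR)^2\le A^2/p+s^2R^2/(1-p)$ yields

$$\|w-x^*\|^2\le(1-\eta)A^2+\frac{(1-\eta)\tau^2s^2}{1-\gamma}R^2\le(1-\eta)A^2+(1-\gamma)R^2.$$

The point that is projected in (3) is $(1-\eta)z_j+\eta w$, and the projection does not increase its distance to $x^*$. Therefore

$$\begin{aligned}\|z_{j+1}-x^*\|^2&\le(1-\eta)\|z_j-x^*\|^2+\eta\|w-x^*\|^2-\eta(1-\eta)A^2\\&\le(1-\eta\gamma)R^2.\end{aligned}$$

Since $\eta\gamma=2/T$, the claim follows. ∎

### B. Displacement caused by an obstacle

We next check that both sensing models supply a measurement point that is close enough.

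**Lemma 2.** *With $s$ as in Theorem 1, $\|x_j-z_j\|\le s\|z_j-x^*\|$ for all $j$.*

*Proof.* If $z_j\in\mathcal F$ there is nothing to prove, so let $z_j\in\mathcal O_i$.

With shape sensing, $a=\|x_j-z_j\|$ is the distance from $z_j$ to $\partial\mathcal O_i$, so $a\le b_i$. The segment from $z_j$ to $x^*$ crosses $\partial\mathcal O_i$, which gives $\|z_j-x^*\|\ge a+h_i$. Finally, $a/(a+h_i)\le b_i/(b_i+h_i)$.

With contact sensing, let $a$ be the distance from $z_j$ to the center of the enclosing ball. The point $z_j$ divides any chord of that ball through it into two parts whose lengths have product $r_i^2-a^2$. The chord of $\mathcal O_i$ lies within the chord of the ball, so $\|x_j-z_j\|^2\le r_i^2-a^2$. Also $\|z_j-x^*\|\ge d_i-a$. The claim follows from

$$r_i^2(d_i-a)^2-(r_i^2-a^2)(d_i^2-r_i^2)=(r_i^2-ad_i)^2\ge0.\qquad∎$$

### C. Convergence and path length

By Lemmas 1 and 2 and induction, $\|z_j-x^*\|\le R_j:=(1-1/T)^jD_0$. Lemma 2 then gives (6).

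The segment from $x_j$ to $z_{j+1}$ lies in $\mathcal X\cap B(x^*,(1+s)R_j)$ and has length at most $(2+s)R_j$. These lengths sum to at most $(2+s)TD_0$.

All detours lie on obstacle boundaries, which belong to $\mathcal F$ by Assumption 1. Each obstacle met by the segment costs at most one circuit of a planar section. This includes the obstacle that contains $z_{j+1}$. For that obstacle, with shape sensing, use a plane through the entry point, $z_{j+1}$ and $x_{j+1}$. The perimeter of a planar convex set is at most $\pi$ times its diameter.

Obstacle $i$ can be met only while $(1+s)R_j\ge h_i$. This holds for at most $1+T\log^+((1+s)D_0/h_i)$ indices $j$, which proves (7). It also shows that all late moves are straight, so the whole path converges to $x^*$.

On a sphere, a shortest arc is at most $\pi/2$ times as long as its chord. With shape sensing, the chord from the last entry point $p$ to $x_{j+1}$ has length at most $2\|p-z_{j+1}\|$. Move $j$ therefore has length at most $\pi\|x_j-z_{j+1}\|\le3\pi R_j$. Summing over $j$ completes the proof. ∎

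## V. Proofs of Theorems 2 and 3

### A. Potentials that hide their minimum

We construct potentials that coincide on a large set but have their minima in different directions. For $\rho>0$ define

$$c^*(\rho)=\frac{\kappa+1-2\sqrt{\kappa(1+\rho^2)}}{\rho(\kappa-1)}.\tag{10}$$

This number is positive exactly when $\rho<\tau$.

**Lemma 3.** *For unit vectors $e$, define sets $V_e$ in one of two ways.*

*(a) $V_e=\{x:\|x\|\ge1,\ |e^Tx|\le c\|x\|\}$, where $0<c<\min\{1,c^*(\rho)\}$.*

*(b) $V_e=\{x:\|x\|\ge1,\ e^Tx\le-c\|x\|\}$, where $\rho<\kappa-1$ and $c\in(0,1)$ is close enough to one.*

*Then there are smooth functions $\bar f$ and $f_e$ on $\mathbb R^n$ with the following properties. The Hessian of $f_e$ has eigenvalues in $[\lambda_{\min},\lambda_{\max}]$. Its minimum is zero and is attained at $\rho e$. Finally, $f_e=\bar f$ on a neighborhood of $V_e$.*

*Proof.* See Appendix A. ∎

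### B. The cost of finding a hidden direction

The next lemma turns such a family into a lower bound.

**Lemma 4.** *Let $0<c<1$, $a>0$ and $E_e=\{x:\|x\|\ge a,\ |e^Tx|\ge c\|x\|\}$. Suppose that, for each unit vector $e$, the world $W_e$ has its goal in $E_e$. Suppose also that any two worlds $W_e$ and $W_{e'}$ agree outside $E_e\cup E_{e'}$. Put*

$$q=\sqrt{1-c^2}+2\varepsilon/a.$$

*Then, for every controller of range $\varepsilon$ and every $\ell$, the bound (8) holds in some $W_e$. If the worlds share their free space and the potential is sensed from at most $N$ positions, then in some $W_e$ the probability of stopping within $\varepsilon$ of the goal is at most $(N+1)q^{n-1}$.*

*Proof.* We may assume $q<1$. Draw $e$ uniformly from the unit sphere. We first show that, for each fixed $y$,

$$\Pr\left[\operatorname{dist}(y,E_e)\le2\varepsilon\right]\le q^{n-1}.\tag{11}$$

Let $\alpha=\arccos c+\arcsin(2\varepsilon/a)$. Since $q<1$, we have $\alpha<\pi/2$ and $\sin\alpha\le q$. If $x\in E_e$ and $\|y-x\|\le2\varepsilon$, then $y\ne0$ and the angle between $x$ and $y$ is at most $\arcsin(2\varepsilon/a)$. Thus $e$ is within angle $\alpha$ of $\pm y$. This event has probability

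$$\int_0^\alpha\sin^{n-2}t\,dt\Big/\int_0^{\pi/2}\sin^{n-2}t\,dt\le\sin^{n-1}\alpha.$$

The inequality follows from the substitution $\sin t=\sin\alpha\sin u$, for which $dt\le\sin\alpha\,du$. This proves (11).

Now fix the seed. Let $x_e(\cdot)$ be the path in $W_e$, and let $t_e\in[0,\infty]$ be the first time at which its distance to $E_e$ is at most $\varepsilon$. By Definition 1, the paths $x_e$ and $x_{e'}$ coincide until they first come within $\varepsilon$ of $E_e\cup E_{e'}$. That time is $\min\{t_e,t_{e'}\}$. The paths $x_e$, stopped at $t_e$, are therefore all initial pieces of one path $\Gamma$ that does not depend on $e$.

The part of $\Gamma$ with arc length at most $\ell$ is covered by at most $1+\ell/\varepsilon$ balls of radius $\varepsilon$. If the agent succeeds in $W_e$ within length $\ell$, then $x_e(t_e)$ lies in one of these balls. The center of that ball is within $2\varepsilon$ of $E_e$. By (11), this has probability at most $(1+\ell/\varepsilon)q^{n-1}$ over $e$. Averaging over the seed gives a direction $e$ for which (8) holds.

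For the second claim, fix the seed and list the sensing positions followed by the stopping position. By induction, this list follows a sequence that does not depend on $e$, up to and including its first point within $\varepsilon$ of $E_e$. Apply (11) to the at most $N+1$ points of that sequence and average as before. ∎

### C. Proof of Theorem 2

For part 1, take $c$ and $f_e$ from Lemma 3(a). Let $W_e$ have potential $f_e$ and the open unit ball as obstacle. These worlds satisfy the hypotheses of Lemma 4 with $a=1$. They share their free space, so the lemma also applies to controllers with a map. Choose $\varepsilon$ small enough that $q<1$.

For part 2, observe that

$$\frac{\tau^{-1}+\tau}{\sqrt{1+\tau^{-2}}}=\sigma>\rho.$$

We can therefore choose $\rho_1\in(0,\tau)$, and then $0<c<\min\{1/2,\ \rho_1/2,\ c^*(\rho_1)\}$, such that

$$\tau^{-1}+\rho_1\ge\rho\,r_1,\qquad r_1:=\sqrt{1+\tau^{-2}+4c/\tau}.$$

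Let $W_e$ have the potential of Lemma 3(a) with minimizer $\rho_1e$. Let its obstacle be $\{\beta_e<0\}$, where

$$\beta_e(x)=\|x\|^2-1+\max\{0,\ e^Tx/c-1\}^3.$$

This function is strongly convex and $C^2$. Points of the obstacle satisfy $\|x\|<1$ and $e^Tx<2c$. Hence the goal is in the interior of the free space, and the obstacle is contained in $B(-e/\tau,r_1)$. The center of this ball is at distance $d_1=\tau^{-1}+\rho_1\ge\rho r_1$ from the goal.

Define $E_e$ with $a=c$, so that it contains the goal. Consider a point $x\in\mathcal X\setminus E_e$. If $\|x\|<1$, then $e^Tx<c$ and $x$ lies in the obstacle. If $\|x\|\ge1$, then $x$ is free and lies in $V_e$, so $f_e(x)=\bar f(x)$. Thus any two worlds agree outside $E_e\cup E_{e'}$. Lemma 4, with $\varepsilon$ small enough that $q<1$, completes the proof. ∎

### D. Proof of Theorem 3

Take $c$ and $f_e$ from Lemma 3(b), so that $f_e\in\mathcal C$. The relatively open sets $U_e=\{x\in\mathcal F:e^Tx<-c\|x\|\}$ cover $\mathcal F$. Near each point of $U_e\cap U_{e'}$ we have $f_e=\bar f=f_{e'}$, so $\varphi_k[f_e]=\varphi_k[f_{e'}]$ on that intersection. Hence there is a continuous function $\psi_k$ on $\mathcal F$ that equals $\varphi_k[f_e]$ on $U_e$ for every $e$.

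Let $y_k$ minimize $\psi_k$ over the compact set $\mathcal F$. Whenever $y_k\in U_e$, the point $y_k$ is a local minimum of $\varphi_k[f_e]$. Its distance to $\rho e$ exceeds $\rho$ because $e^Ty_k<0$. Finitely many sets $U_e$ cover $\mathcal F$, so one of them contains $y_k$ for infinitely many $k$. ∎

## VI. Practical considerations

Table I evaluates the three thresholds on $d/r$. The first two rows are sharp for a spherical obstacle, and the third for convex obstacles contained in a ball of radius $r$. A value below one imposes no restriction.

**Table I. Thresholds on $d/r$.**

| | Formula | $\kappa=4$ | $\kappa=25$ | $\kappa=100$ |
|---|---|---|---|---|
| Navigation functions | $\kappa-1$ | 3 | 24 | 99 |
| Shape sensing | $(\kappa-1)/(2\sqrt\kappa)$ | 0.75 | 2.4 | 4.95 |
| Contact sensing | $(\kappa+1)/(2\sqrt\kappa)$ | 1.25 | 2.6 | 5.05 |

Tuning (3) requires only a positive lower bound on $1-\tau s$. The path may touch obstacle boundaries. A safety margin is obtained by applying the controller to enlarged obstacles, provided these still satisfy the hypotheses.

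The potential enters the proof of Theorem 1 only through (9). Suppose the normalized gradient $g$ is measured with error at most $\nu\|x_j-x^*\|$, where $\delta+\nu<1$. Then the theorem still holds, with $\tau$ and $\sigma$ computed from the number $\kappa'$ defined by $(\kappa'-1)/(\kappa'+1)=\delta+\nu$.

### A. Nonconvex obstacles

Below the critical condition number, an agent with a map does not need convexity of the obstacles.

**Corollary 2.** *Let $\kappa<3+2\sqrt2$, $\gamma=1-\tau$ and $T=2\sigma^2/\gamma^2$. Let $\mathcal F\subset\mathcal X$ be any known compact set that contains $B(x^*,h)$ for some $h>0$. Suppose the shortest path in $\mathcal F$ from $x_0$ to $x^*$ has finite length $\ell^*$. Without knowing $x^*$, $h$ or $\ell^*$, the agent can converge to $x^*$ along a path of length at most*

$$2\ell^*\left(1+2\kappa T+T\log^+(2\kappa\ell^*/h)\right).$$

*Proof.* Put $R_0=\|\nabla f_0(x_0)\|/\lambda_{\min}$, so that $\|x_0-x^*\|\le R_0\le\kappa\ell^*$. Let $R_j=(1-1/T)^jR_0$. Run (3), choosing as $x_j$ a point of $\mathcal F\cap B(z_j,R_j)$ with the least path distance from $x_0$. Move between these points along shortest paths.

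By Lemma 1 with $s=1$ and induction, $x^*\in B(z_j,R_j)$. Thus $x_j$ exists, is within path distance $\ell^*$ of $x_0$, and lies in $B(x^*,2R_j)$. At most $1+T\log^+(2R_0/h)$ moves have $2R_j>h$, and each costs at most $2\ell^*$. The remaining moves are straight and cost at most $\sum_j4R_j\le4\kappa T\ell^*$ in total. ∎

## VII. Conclusions

The condition $d/r>\kappa-1$ is the limit of local navigation functions, but local sensing allows much more. With one vector of memory the requirement drops to $(\kappa-1)/(2\sqrt\kappa)$ or $(\kappa+1)/(2\sqrt\kappa)$, depending on the obstacle sensor. Below these values a single obstacle can hide the goal from every controller over an exponentially long path.

These are worst case statements, and an individual world that violates the conditions may still be easy. We have not settled the equality cases of (4) and (5), nor the exact base of the exponential beyond the thresholds.

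## Appendix

### A. Proof of Lemma 3

By scaling the potential, assume $\lambda_{\min}=1$. Put $\Lambda=\kappa-1$. Both cases have the form

$$V_e=\{tv:\ t\ge1,\ \|v\|=1,\ -c_1\le e^Tv\le c_2\},$$

with $(c_1,c_2)=(c,c)$ in case (a) and $(c_1,c_2)=(1,-c)$ in case (b). We first find $a\in(0,1)$ such that

$$\Lambda a>\rho c_1,\qquad(1-a)(\Lambda a-\rho c_1)>\frac{\kappa\rho^2}{\Lambda}+\kappa\rho ac_2.\tag{12}$$

In case (a), let $G=\sqrt{\kappa(1+\rho^2)}$ and $a=(G-1)/\Lambda$. Since $1<G<(\kappa+1)/2$, we have $a\in(0,1/2)$. Multiplied by $\Lambda$, the second inequality in (12) becomes

$$(G-1)(\kappa-G)-\kappa\rho^2>\rho cG\Lambda.$$

The left side equals $G(\kappa+1-2G)$, so this is the hypothesis $c<c^*(\rho)$. The first inequality in (12) follows because the right side of the second is positive.

In case (b), take any $a\in(\rho/\Lambda,1)$. The first inequality then holds, and the left side of the second is positive. At $c_2=-1$ its right side equals $-\kappa\rho(\Lambda a-\rho)/\Lambda<0$. Hence (12) holds for $c$ close to one.

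Now increase $c_1$ and $c_2$ slightly, keeping (12) and leaving $V_e$ unchanged. Let $Q_e$ be the set of unit vectors with $-c_1\le e^Tv\le c_2$ for these larger values. Choose $M$ strictly between the two sides of the second inequality in (12). Define the convex functions

$$\bar K(p)=\Lambda a\|p\|,\qquad K_e(p)=\max\Big\{\Lambda a\max_{v\in Q_e}v^Tp,\ \ M-\rho e^Tp\Big\}.$$

For either function $K$, set

$$F[K](x)=\frac12\|x\|^2+\min_p\Big\{K(p)+\frac\Lambda2\|x-p\|^2\Big\}.$$

The last term is a Moreau envelope, so it is convex and has a $\Lambda$-Lipschitz gradient. A point $p$ attains the minimum exactly when $\Lambda(x-p)\in\partial K(p)$.

*Agreement.* Choose $\zeta>0$ such that $1-\zeta>a$ and $(1-\zeta-a)(\Lambda a-\rho c_1)>M$. Let $x=tv$ with $t>1-\zeta$ and $v\in Q_e$, and put $p=(t-a)v$. The first term of $K_e(p)$ equals $\Lambda a(t-a)$. The second is at most $M+\rho c_1(t-a)$, which is smaller. Hence $K_e(p)=\bar K(p)$, and $\Lambda av=\Lambda(x-p)$ is a subgradient of both functions at $p$. It follows that $F[K_e](x)=F[\bar K](x)$. The set of such points $x$ contains a neighborhood of $V_e$ whose radius does not depend on $e$.

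*The minimizer.* For $x$ near $\rho e$, put $p=x+\rho e/\Lambda$. At $x=\rho e$ we have $p=\kappa\rho e/\Lambda$. There the first term of $K_e(p)$ is at most $\kappa\rho ac_2$. The second equals $M-\kappa\rho^2/\Lambda$, which is strictly larger. So $K_e$ is affine near this point, with gradient $-\rho e=\Lambda(x-p)$. Consequently, near $\rho e$,

$$F[K_e](x)=\tfrac12\|x-\rho e\|^2+\text{a constant independent of }e.$$

*Smoothing.* Convolve $F[K_e]$ and $F[\bar K]$ with one smooth radial probability density of sufficiently small support. The results are smooth, have Hessian eigenvalues in $[1,\kappa]$, and agree near $V_e$. The quadratic expression near $\rho e$ changes only by a constant independent of $e$. Subtracting the common minimum value gives $f_e$ and $\bar f$. ∎

### B. Proof of Theorem 4

**Lower bound.** Take $\rho=1+\kappa^{-1/2}$. From (10) and $\kappa\ge256$,

$$c^*(\rho)\ge\frac1\rho-\frac{2\sqrt{2\kappa}}{\kappa-1}>1-\frac4{\sqrt\kappa}.$$

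Apply Lemma 3(a) with $c=1-4/\sqrt\kappa$, and then Lemma 4 with $a=1$. We have $q\le\sqrt8\,\kappa^{-1/4}+2\varepsilon\le4\kappa^{-1/4}$. Both $N+1$ and $1+\ell/\varepsilon$ must therefore be at least $\frac12(\kappa^{1/4}/4)^{n-1}$. These are the stated bounds.

**Upper bound.** The controller works in phases. A phase starts with a ball $B(o,R)$ containing $x^*$ and ends with a measured point within $R/2$ of $x^*$, which is the next center. The first ball is $B(x_0,D)$. If a measured gradient vanishes, the agent is at $x^*$ and stops. Put

$$\xi=\frac{R}{4\sqrt\kappa},\qquad\theta=(8\sqrt\kappa)^{-1/2}<\frac12.$$

Let $Z$ be a maximal $\theta$-separated subset of the sphere of radius 2 about the origin. Balls of radius $\theta/2$ about its points have disjoint interiors and lie in a shell of width $\theta$. Comparing volumes gives

$$|Z|\le2n(1+4/\theta)^{n-1}\le2n(13\kappa^{1/4})^{n-1}.\tag{13}$$

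We use Dudley's polytope approximation [18], and include its short proof.

**Lemma 5.** *Every nonempty compact convex set $K\subset B(o,R)$ lies in an intersection $P$ of $|Z|$ closed half spaces such that $\operatorname{dist}(x,K)<\xi$ for all $x\in P$.*

*Proof.* Normalize $o=0$ and $R=1$, so that $\xi=2\theta^2$. Let $\Pi$ be the projection onto $K$. Define $P$ by the inequalities $(z-\Pi z)^T(x-\Pi z)\le0$ for $z\in Z$. Then $K\subset P$.

Let $x\in P\setminus K$. Write $x=p+hu$ with $p=\Pi x$, $h>0$ and $\|u\|=1$. Some point $p+\lambda u$ with $\lambda\ge1$ has norm 2, and its projection is $p$. Choose $z\in Z$ within $\theta$ of that point and put $v=z-\Pi z$. Both $\Pi$ and $I-\Pi$ are nonexpansive, so $\|\Pi z-p\|\le\theta$ and $\|v-\lambda u\|\le\theta$. Also $u^T(p-\Pi z)\ge0$. Therefore

$$0\ge v^T(x-\Pi z)=h\,v^Tu+(v-\lambda u)^T(p-\Pi z)+\lambda u^T(p-\Pi z)\ge h(1-\theta)-\theta^2.$$

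Thus $h<2\theta^2$. ∎

*Candidates.* Let $\mathcal F'$ be the workspace minus the obstacles seen so far. The phase begins with a maximal $\xi$-separated subset $S$ of $\mathcal F'\cap B(o,R)$. By volume, $|S|\le M_0:=(9\sqrt\kappa)^n$. If the agent meets a new obstacle, the phase restarts. This happens at most $m$ times over the whole run.

After a measurement at $y$, put $u_y=\nabla f_0(y)/\|\nabla f_0(y)\|$ and delete from $S$ every $x$ with $u_y^T(y-x)<\xi$. The phase ends when $S$ is empty. It returns the measured point $\hat y$ with the least potential.

*The returned point is close to the goal.* Let $y$ be any point measured in the phase. If $\|x-x^*\|\le\|\hat y-x^*\|/\sqrt\kappa$, then Assumption 2 gives

$$f_0(x)-f_0(x^*)\le\tfrac12\lambda_{\min}\|\hat y-x^*\|^2\le f_0(\hat y)-f_0(x^*)\le f_0(y)-f_0(x^*).$$

By convexity, all such $x$ satisfy $u_y^T(y-x)\ge0$. Hence

$$u_y^T(y-x^*)\ge\|\hat y-x^*\|/\sqrt\kappa.$$

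Some initial candidate lies within $\xi$ of $x^*$. The measurement that deletes it has $u_y^T(y-x^*)<2\xi$. Thus $\|\hat y-x^*\|<2\xi\sqrt\kappa=R/2$.

*Choice of measurements.* The phase proceeds in rounds. Call a subset of the current $S$ *heavy* if it has more than $n|S|/(n+1)$ points. Any $n+1$ heavy subsets share a point. By Helly's theorem, some point $\bar x\in\mathcal X$ lies in the convex hull of every heavy subset. The agent moves toward $\bar x$ as in Section III. If $\bar x$ is free, the round consists of one measurement there.

Otherwise $\bar x\in\mathcal O_i$. Unless the phase restarts, this obstacle was already known, so it contains no candidate. We select candidates by the sampling argument of [19]. Half spaces in $\mathbb R^n$ have VC dimension $n+1$, so by Sauer's lemma they cut at most $(M_0+1)^{n+1}$ different subsets from $S$. Intersections of $|Z|$ half spaces therefore cut at most $(M_0+1)^{(n+1)|Z|}$ subsets. Let

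$$N_0=\lceil(n+1)|Z|\log(M_0+1)\rceil.$$

A sample of $N_0$ independent uniform points of $S$ misses a given heavy subset with probability less than $(n+1)^{-N_0}<\exp(-N_0)$. By the union bound, some set $S_1\subset S$ of at most $N_0$ points meets every heavy subset cut out by $|Z|$ half spaces. Fix such a set. For each $x\in S_1$, the agent measures at a point where the segment from $\bar x$ to $x$ meets $\partial\mathcal O_i$.

*Progress in a round.* Suppose that the surviving candidates form a heavy subset. Let $K$ be their convex hull and take $P$ from Lemma 5. Then $\bar x\in K\subset P$. If $\bar x$ is not free, $P$ also contains a point of $S_1$, and hence the segment joining it to $\bar x$. In both cases $P$ contains a measured point $y$, so $\operatorname{dist}(y,K)<\xi$. But all survivors, and thus all $x\in K$, satisfy $u_y^T(y-x)\ge\xi$. This is a contradiction.

Each round therefore deletes at least a fraction $1/(n+1)$ of $S$, and a phase has at most $1+(n+1)\log M_0$ rounds.

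*Travel in a round.* The move toward $\bar x$ costs at most $(1+\pi m)D$. It remains to visit at most $N_0+1$ points of $\partial\mathcal O_i$, counting the agent's position.

Projection onto $\overline{\mathcal O}_i$ is nonexpansive and maps the sphere of radius $D$ about $\bar x$ onto $\partial\mathcal O_i$. It thus suffices to find a tour through preimages of these points on that sphere. Place a copy of $Z$, scaled by $D/2$, on the sphere. Closed balls of radius $\theta D/2$ about its points cover the sphere. Since the sphere is connected, the copy has a spanning tree whose edges have length at most $\theta D$. Attach each preimage to a nearest point of the copy. The resulting tree has length at most $\theta D(|Z|+N_0)\le2\theta DN_0$. Traversing it twice along shortest arcs costs at most $2\pi\theta DN_0$.

*Total cost.* There are at most $m+\lceil\log_2(D/\varepsilon)\rceil$ phases, counting restarts, followed by one move to the last returned point. Each phase has $O(n^2\log(2\kappa))$ rounds. By (13), for an absolute constant $C_1$,

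$$N_0\le C_1^n\kappa^{(n-1)/4}\log(2\kappa),\qquad\theta N_0\le C_1^n\kappa^{(n-2)/4}\log(2\kappa).$$

Multiplying these estimates gives both bounds of part 1. ∎

## References

[1] D. E. Koditschek and E. Rimon, "Robot navigation functions on manifolds with boundary," *Advances in Applied Mathematics*, 1990.

[2] I. Filippidis and K. J. Kyriakopoulos, "Navigation functions for everywhere partially sufficiently curved worlds," *IEEE International Conference on Robotics and Automation*, 2012.

[3] S. Paternain, D. E. Koditschek and A. Ribeiro, "Navigation functions for convex potentials in a space with convex obstacles," *IEEE Transactions on Automatic Control*, 2018. arXiv:1605.00638.

[4] S. Paternain and A. Ribeiro, "Stochastic artificial potentials for online safe navigation," arXiv:1701.00033.

[5] B. A. Angélico, L. F. O. Chamon, S. Paternain, A. Ribeiro and G. J. Pappas, "Source seeking in unknown environments with convex obstacles," arXiv:1909.07496.

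[6] H. Kumar, S. Paternain and A. Ribeiro, "Navigation of a quadratic potential with ellipsoidal obstacles," arXiv:1908.08509.

[7] V. J. Lumelsky and A. A. Stepanov, "Path-planning strategies for a point mobile automaton moving amidst unknown obstacles of arbitrary shape," *Algorithmica*, 1987.

[8] K. Taylor and S. M. LaValle, "I-Bug: An intensity-based bug algorithm," *IEEE International Conference on Robotics and Automation*, 2009.

[9] K. Elamvazhuthi, "Noise-induced navigation in non-convex domains and compact manifolds," arXiv:2610.10949.

[10] J. Brown Kramer and L. Sabalka, "Multidimensional online robot motion," arXiv:0903.4696.

[11] S. Cabello and P. Giannopoulos, "Searching in Euclidean spaces with predictions," arXiv:2408.04964.

[12] S. M. Robinson, "Normal maps induced by linear transformations," *Mathematics of Operations Research*, 1992.

[13] S. Bubeck, Y. T. Lee and M. Singh, "A geometric alternative to Nesterov's accelerated gradient descent," arXiv:1506.08187.

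[14] S. Oymak, B. Recht and M. Soltanolkotabi, "Sharp time–data tradeoffs for linear inverse problems," *IEEE Transactions on Information Theory*, 2018.

[15] A. S. Nemirovski and D. B. Yudin, *Problem Complexity and Method Efficiency in Optimization*. Wiley, 1983.

[16] A. B. Taylor, J. M. Hendrickx and F. Glineur, "Smooth strongly convex interpolation and exact worst-case performance of first-order methods," *Mathematical Programming*, 2017.

[17] A. Basu and T. Oertel, "Centerpoints: A link between optimization and convex geometry," arXiv:1511.08609.

[18] R. M. Dudley, "Metric entropy of some classes of sets with differentiable boundaries," *Journal of Approximation Theory*, 1974.

[19] D. Haussler and E. Welzl, "ε-nets and simplex range queries," *Discrete & Computational Geometry*, 1987.
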